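\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\phz}{\varphi}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}

\title[Reductions via leading terms of periods]{Reductions of crystalline representations of large slope via leading terms of periods}
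\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergdall and Levin that the crystalline representations $V_{k,a_p}$ and $V_{k,0}$ have the same semisimple reduction when $v_p(a_p) > \lfloor \frac{k-1}{p} \rfloor$. The reduction is read from the leading term of a single period, without integral $p$-adic Hodge theory. The argument is uniform in $p$ and $k$, and it only requires $v_p(a_p) > \lfloor \frac{k}{p+1} \rfloor$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$, possibly equal to $2$, and put $G = \Gal(\overline{\Q}_p/\Qp)$. This paper concerns the reductions modulo $p$ of two-dimensional crystalline representations of $G$. These reductions are usually found by constructing an integral object, such as a Wach module, a Kisin module, or a lattice in a representation of $\mathrm{GL}_2(\Qp)$. Our purpose is to show that no such construction is needed when the slope is large.

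\subsection{Main result}

Let $v_p$ be the valuation on $\overline{\Q}_p$ with $v_p(p)=1$. Given an integer $k \geq 2$ and $a_p \in \overline{\Q}_p$ with $v_p(a_p)>0$, let $V_{k,a_p}$ be the irreducible crystalline representation with Hodge--Tate weights $0, k-1$ and Frobenius polynomial $X^2 - a_pX + p^{k-1}$. We recall its definition in Section \ref{subsec:relation}. Write $\overline V_{k,a_p}$ for its semisimplified reduction, with coefficients in $\Fbar$.

\begin{thm}[Theorem \ref{thm:reduction} and Corollary \ref{cor:BL}]\label{thm:intro}
For every prime $p$ and every $k \geq 2$, we have $\overline V_{k,a_p} \cong \overline V_{k,0}$ if $v_p(a_p) > \lfloor \frac{k}{p+1} \rfloor$. In particular, this holds if $v_p(a_p) > \lfloor \frac{k-1}{p} \rfloor$.
\end{thm}

The second assertion is the main theorem of Bergdall and Levin (\cite[Theorem 1.1.1]{BL}). It improved the bound $\lfloor \frac{k-2}{p-1} \rfloor$ that Berger, Li, and Zhu had obtained with Wach modules (\cite{BLZ}). The proof in \cite{BL} rests on Kisin's theory (\cite{Kisin}). It solves a differential equation to produce a $\phz$-module on a closed disc, and then descends that module to a Kisin module by an infinite sequence of row operations. The weights $k \leq 2p$ are quoted from \cite{Berger}, which uses the $p$-adic local Langlands correspondence. Kisin modules have since been calculated in the semistable case (\cite{BLL}, with the same descent algorithm) and over unramified base fields (\cite{Guzman}).

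The bound suggested by computations is $\lfloor \frac{k-1}{p+1} \rfloor$ (see \cite{Gouvea, BG} and \cite[Section 1.1]{BL}). Arsovski reached it up to an added term $\lfloor \log_p k \rfloor$, for $p>3$ and $p+1 \nmid k-1$, using the $p$-adic local Langlands correspondence (\cite{Arsovski}). Liu, Truong, Xiao, and Zhao proved the corresponding bound on slopes when the reduction is reducible and sufficiently generic (\cite{LTXZ}). Theorem \ref{thm:intro} gives the expected bound whenever $p+1 \nmid k$. When $p+1 \mid k$, our argument also gives the bound $\frac{k-1}{p+1}$ (Remark \ref{rmk:nofloor}), but not its integer part.

\subsection{Method}

Put $h = k-1$. A vector in $V_{k,a_p}$ is a map $\ell$ from a filtered $\phz$-module $D$ to a period ring $B^+$. If $e \in \Fil^h D$, then the period $x = \ell(e)$ is divisible by $E^h$. Here $E = [u]+p$, and $u$ is a compatible system of $p$-power roots of $-p$. The Cayley--Hamilton theorem gives
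\[
\phz^2(x) + p^h x = \phz(\ell(a_p e)).
\]
We examine this relation using the Gauss valuations $w_r$ on $B^+$, in three steps.
\begin{enumerate}
\item By a pigeonhole argument, we choose $e$ so that the right-hand side is negligible for the one valuation $w_{1/p}$ (Proposition \ref{prop:choice}). This is the only use of the hypothesis on $a_p$.
\item The leading terms of $\phz^2(x)$ and $-p^hx$ then agree. It follows that $x$ has a leading term $p^n[z]$ with $z^{p^2-1} = -u^h$ to first order (Proposition \ref{prop:leading}).
\item The Galois action on this leading term gives one constituent of $\overline V_{k,a_p}$, and the determinant gives the rest (Theorem \ref{thm:reduction}).
\end{enumerate}
Besides the definition of $V_{k,a_p}$, the input from $p$-adic Hodge theory consists of the general properties of period rings listed in Section \ref{subsec:background}. Since we construct no Kisin module, we do not recover the explicit ones in \cite[Theorem 1.2.1]{BL}.

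Several ideas are borrowed. Reading tame characters from valuations goes back to Serre's study of formal groups (\cite[\S 1]{Serre}), and equations such as $z^{p^2-1} = -u^h$ describe the simple objects of Fontaine--Laffaille theory (\cite{FL}). Treating $a_p$ as a perturbation of $0$ is the approach of \cite{BLZ} and \cite{BL}, and $w_{1/p}$ corresponds to the radius $p^{-1/p}$ used in \cite[Section 5]{BL}. The formalism of Gauss valuations is taken from Fargues and Fontaine (\cite{FF}).

\section{Period rings and Gauss valuations}\label{sec:rings}

This section fixes notation, states the results that we quote, and records some elementary rules for handling leading terms. No Galois representation appears yet.

\subsection{Background}\label{subsec:background}

Let $\cO^\flat = \varprojlim_{x \mapsto x^p} \cO_{\Cp}$, and let $z \mapsto z^\sharp$ be the projection onto the first coordinate. Then $\cO^\flat$ is the valuation ring of an algebraically closed field of characteristic $p$, for the valuation $v(z) = v_p(z^\sharp)$. We write $\fm^\flat$ for its maximal ideal and use $z \mapsto z^\sharp$ to identify its residue field with $\Fbar$.

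Put $A = W(\cO^\flat)$. Each $f \in A[1/p]$ has a unique expansion $f = \sum_{n \gg -\infty} p^n[z_n]$ with $z_n \in \cO^\flat$. For real $r>0$, set
\[
w_r(f) = \min_n \{ n + r\,v(z_n) \}.
\]
Fontaine's homomorphism $\theta : A[1/p] \to \Cp$ sends $f$ to $\sum p^n z_n^\sharp$, so $v_p(\theta(f)) \geq w_1(f)$. Fix $u \in \cO^\flat$ with $u^\sharp = -p$. The element $E = [u]+p$ generates $\ker\theta$, and $\Fil^i B_{\dR} = E^i B_{\dR}^+$ (\cite{Fontaine}). We use the following three facts.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Each $w_r$ is a valuation: $w_r(ff') = w_r(f)+w_r(f')$ and $w_r(f+f') \geq \min\{w_r(f),w_r(f')\}$ (\cite[\S 1.4]{FF}, where $w_r$ is $r v_{1/r}$).
\item\label{P2} The completion $B^+$ of $A[1/p]$ for the family $(w_r)_{r>0}$ is identified with $\bigcap_{n \geq 0} \phz^n(B_{\cris}^+)$, compatibly with $\phz$, $G$, and $\theta$ (\cite[\S 1.10]{FF}). This ring is also denoted $\widetilde B^+_{\mathrm{rig}}$.
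\item\label{P3} If $f \in B_{\cris}$ and $\phz^n(f) \in B_{\dR}^+$ for all $n \geq 0$, then $\phz^2(f) \in B_{\cris}^+$ (\cite[Th\'eor\`eme 5.3.7]{Fontaine}).
\end{enumerate}

For $f \in B^+$ and $g \in G$, the definition of $w_r$ gives
\begin{equation}\label{eqn:rules}
w_r(\phz(f)) = w_{pr}(f), \qquad w_r(g(f)) = w_r(f), \qquad w_r(E) = \min\{r,1\}.
\end{equation}
The function $r \mapsto w_r(f)$ is non-decreasing and concave. Indeed, this is clear on $A[1/p]$ and it passes to limits. By concavity, if the function is infinite at one point then it is infinite everywhere, and so $f=0$. For $f \neq 0$ it is therefore finite and continuous.

\begin{lemma}\label{lem:divide}
For each $h \geq 1$, we have $B^+ \cap \Fil^h B_{\dR} = E^hB^+$.
\end{lemma}

\begin{proof}
This is well known. By induction, it suffices to show that $E$ divides any $f \in B^+$ with $\theta(f)=0$. Write $f = \lim f_i$ with $f_i \in A[1/p]$. Then $\theta(f_i) \to 0$, so for large $i$ we have $\theta(f_i) = z_i^\sharp$ with $z_i \in \cO^\flat$ and $v(z_i) \to \infty$. Thus $f_i - [z_i] = Ey_i$ with $y_i \in A[1/p]$, and $Ey_i \to f$. By \ref{P1} the $y_i$ form a Cauchy sequence, and $f = E \lim y_i$.
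\end{proof}

\subsection{Leading terms}

\begin{defn}
For non-zero $f,f' \in B^+$, we write $f \sim_r f'$ if
\[
w_r(f-f') > \min\{w_r(f), w_r(f')\}.
\]
\end{defn}

This forces $w_r(f) = w_r(f')$. The relation $\sim_r$ is an equivalence relation, and it respects products and the action of $G$. By \eqref{eqn:rules}, $f \sim_{pr} f'$ implies $\phz(f) \sim_r \phz(f')$. By continuity, the set of $r$ for which $f \sim_r f'$ is open. Note also that
\begin{equation}\label{eqn:examples}
E \sim_r [u] \ \text{ if } r<1, \qquad E \sim_r p \ \text{ if } r>1, \qquad -1 \sim_r [-1] \ \text{ for all } r.
\end{equation}

\begin{lemma}\label{lem:terms}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{part:approx} If $y \in B^+$ is non-zero, there is a finite sum $\widetilde y = \sum p^n[z_n]$ such that $y \sim_r \widetilde y$ for all $r \in [p^{-2},p^2]$.
\item\label{part:monomial} For non-zero $z,z' \in \cO^\flat$, we have $p^n[z] \sim_r p^m[z']$ if and only if $n=m$ and $z/z' \in 1+\fm^\flat$.
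\end{enumerate}
\end{lemma}

\begin{proof}
Finite sums are dense in $B^+$, so one of them satisfies $w_{p^{-2}}(y - \widetilde y) > w_{p^2}(y)$. Since $w_r$ is non-decreasing in $r$, this proves \ref{part:approx}.

For \ref{part:monomial}, suppose first that $n \neq m$. By definition, $w_r(p^n[z] + p^m[-z'])$ is the minimum of the valuations of the two terms. Hence $p^n[z] \not\sim_r -p^m[-z']$, while $-p^m[-z'] \sim_r p^m[z']$. Now suppose $n=m$. Either condition makes $z/z'$ a unit, and the relation then says that $w_r([z/z']-1)>0$. An element of $A$ has $w_r>0$ exactly when its image in $A/pA = \cO^\flat$ lies in $\fm^\flat$. The claim follows.
\end{proof}

\section{Periods of two-dimensional crystalline representations}\label{sec:periods}

We now fix $k \geq 2$ and put $h = k-1$. Our goal in this section is to find a period of $V_{k,a_p}$ whose leading term can be written down.

\subsection{The period relation}\label{subsec:relation}

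Let $F \subseteq \overline{\Q}_p$ be a finite extension of $\Qp$ containing $a_p$. Let $D = Fe_1 \oplus Fe_2$ be the filtered $\phz$-module with
\[
\phz(e_1) = p^he_2, \qquad \phz(e_2) = -e_1 + a_pe_2, \qquad
\Fil^i D = \begin{cases} D & \text{if $i \leq 0$;}\\ Fe_1 & \text{if $1 \leq i \leq h$;}\\ 0 & \text{if $i>h$.} \end{cases}
\]
By definition (see \cite{Breuil} or \cite[Section 3]{BL}),
\[
V = V_{k,a_p} = \Hom_{\phz,\Fil}(D,B_{\cris})
\]
is the space of $\Qp$-linear maps that respect $\phz$ and the filtrations. The field $F$ acts through $D$, and $G$ acts through $B_{\cris}$. The representation $V$ has dimension two over $F$. Its determinant is the $h$-th power of the cyclotomic character, because $\bigwedge^2_F D$ has Frobenius $p^h$ and filtration jump $h$.

Fix a non-zero $\ell \in V$, and write $L = \Fil^h D$. Since $D = L + \phz(L)$, we have $\ell(L) \neq 0$.

\begin{lemma}\label{lem:relation}
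If $e \in L$, then $\ell(e) \in E^hB^+$ and
\begin{equation}\label{eqn:relation}
\phz^2(\ell(e)) + p^h\ell(e) = \phz(\ell(a_pe)).
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell(D) \subseteq B_{\dR}^+$ and $\phz(\ell(D)) = \ell(D)$. So $\ell(D) \subseteq B_{\cris}^+$ by \ref{P3}, and then $\ell(D) \subseteq B^+$ by \ref{P2}. Lemma \ref{lem:divide} now gives the first claim. The second holds because $\phz^2 - a_p\phz + p^h = 0$ on $D$.
\end{proof}

\subsection{Choosing a period}

We have deliberately not extended the scalars of $B^+$ to $F$. The exponents of $p$ in Lemma \ref{lem:terms}\ref{part:approx} are thus integers, however ramified $F$ is. This is the source of the integer part in the next result.

\begin{prop}\label{prop:choice}
If $v_p(a_p) > \lfloor \frac{k}{p+1} \rfloor$, then there exists $e \in L$ such that $x = \ell(e)$ is non-zero and $\phz^2(x) \sim_{1/p} -p^hx$.
\end{prop}

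\begin{proof}
Put $q = \lfloor \frac{k}{p+1} \rfloor$ and $c = \frac{q}{p-1}$. Since $k \leq q(p+1)+p$, we have
\begin{equation}\label{eqn:h-bound}
h - (p-1) \leq q(p+1) = (p^2-1)c.
\end{equation}
Let $b = a_p/p^q$, so that $v_p(b)>0$. Choose $e_0 \in L$ with $\ell(e_0) \neq 0$, and write $\ell(b^je_0) = E^hy_j$ for $j \geq 0$. After dividing $e_0$ by a power of $p$, we may assume $w_1(y_0)<c$. On the other hand $w_1(y_j) \to \infty$, because $\ell$ is $\Qp$-linear and $b^je_0 \to 0$ in the finite-dimensional $\Qp$-vector space $L$. So there is a $j$ with
\[
w_1(y_j) < c \leq w_1(y_{j+1}).
\]
Take $e = b^je_0$ and $y = y_j$, so that $x = E^hy \neq 0$. By \eqref{eqn:relation} and \eqref{eqn:rules},
\[
w_{1/p}(\phz^2(x) + p^hx) = w_1(p^qE^hy_{j+1}) \geq q+h+c = h+pc,
\]
whereas
\begin{equation}\label{eqn:outer}
w_{1/p}(\phz^2(x)) = h + w_p(y), \qquad w_{1/p}(p^hx) = h + \tfrac hp + w_{1/p}(y).
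\end{equation}
It remains to show that $w_p(y) < pc$ or $\frac hp + w_{1/p}(y) < pc$.

Approximate $y$ as in Lemma \ref{lem:terms}\ref{part:approx}, and pick a term $p^n[z]$ of $\widetilde y$ with minimal $w_1$. Then $n + v(z) < c$, and $w_r(y) \leq n + r\,v(z)$ for all $r \in [p^{-2},p^2]$. If $n \geq 0$, then
\[
w_p(y) \leq n + p\,v(z) \leq p\,(n+v(z)) < pc.
\]
Otherwise $n \leq -1$, and \eqref{eqn:h-bound} gives
\[
h + p\,w_{1/p}(y) \leq h + (p-1)n + (n+v(z)) < (p^2-1)c + c = p^2c. \qedhere
\]
\end{proof}

\subsection{The leading term of the period}

\begin{prop}\label{prop:leading}
Suppose that $x \in E^hB^+$ is non-zero and $\phz^2(x) \sim_{1/p} -p^hx$. Then there exist $s>0$, $N \in \mathbb Z$, and $z \in \cO^\flat$ such that
\[
x \sim_s p^N[z] \qquad \text{and} \qquad z^{p^2-1} \in -u^h(1+\fm^\flat).
\]
\end{prop}

\begin{proof}
Write $x = E^hy$, and choose $\widetilde y = \sum p^n[z_n]$ as in Lemma \ref{lem:terms}\ref{part:approx}, omitting zero terms. The finitely many affine functions $r \mapsto n + r\,v(z_n)$ are distinct. So, for all but finitely many $r$, a single one of them is smallest. We may therefore choose $r \in (p^{-2},1)$ close to $1/p$ such that $\phz^2(x) \sim_r -p^hx$ and, with $s = p^2r$,
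\[
y \sim_r p^m[z_m] \qquad \text{and} \qquad y \sim_s p^n[z_n]
\]
for some indices $m$ and $n$. Since $r<1<s$, it follows from \eqref{eqn:examples} that $x \sim_r p^m[u^hz_m]$ and $x \sim_s p^{h+n}[z_n]$. Hence
\[
p^{h+n}[z_n^{p^2}] \sim_r \phz^2(x) \sim_r -p^hx \sim_r p^{h+m}[-u^hz_m].
\]
By Lemma \ref{lem:terms}\ref{part:monomial}, we have $m=n$ and $z_n^{p^2} \in -u^hz_n(1+\fm^\flat)$. Take $z = z_n$ and $N = h+n$.
\end{proof}

\section{Application}\label{sec:application}

It remains to translate the leading term found in Section \ref{sec:periods} into a statement about $\overline V_{k,a_p}$.

\subsection{Preliminaries}\label{subsec:characters}

Let $H \subseteq G$ be the absolute Galois group of the unramified quadratic extension of $\Qp$. Choose $\varpi \in \cO^\flat$ with $\varpi^{p^2-1} = u$. Since $(\varpi^\sharp)^{p^2-1} = -p$, the formula
\[
\omega_2(g) = g(\varpi)/\varpi \bmod \fm^\flat
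\]
defines the usual fundamental character $\omega_2 : H \to \F_{p^2}^\times$ of niveau two. Let $\chi : H \to \F_p^\times$ be the unramified character sending the Frobenius of $H$ to $-1$. It is trivial if $p=2$. Put
\[
\psi = \omega_2^h\chi.
\]
Conjugation by an element of $G \setminus H$ carries $\psi$ to $\psi^p$, so $\Ind_H^G \psi \cong \Ind_H^G \psi^p$.

We also recall that $\det \Ind_H^G \psi = \omega^h$, where $\omega$ is the mod $p$ cyclotomic character. Indeed, $\omega$ is the character by which $G$ acts on $(\varpi^\sharp)^{p+1}$, which is a $(p-1)$-th root of $-p$. On $H$ the determinant is therefore $\psi^{p+1} = \omega^h$. At a Frobenius lift $\sigma \in G$ fixing $\varpi^\sharp$, it is $-\psi(\sigma^2) = 1 = \omega(\sigma)^h$.

\subsection{Reductions}

\begin{thm}\label{thm:reduction}
If $v_p(a_p) > \lfloor \frac{k}{p+1} \rfloor$, then $\overline V_{k,a_p}$ is the semisimplification of $\Ind_H^G(\omega_2^{k-1}\chi)$.
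\end{thm}

\begin{proof}
Take $x = \ell(e)$ from Proposition \ref{prop:choice}, and then $s$, $N$, $z$ from Proposition \ref{prop:leading}. The element $z/\varpi^h$ is a unit whose residue $\zeta \in \Fbar$ satisfies $\zeta^{p^2} = -\zeta$. For $g \in H$ we thus have $g(\zeta) = \chi(g)\zeta$, and so $g(z)/z \equiv \psi(g) \bmod \fm^\flat$. By Lemma \ref{lem:terms}\ref{part:monomial},
\begin{equation}\label{eqn:eigen}
g(x) \sim_s p^N[g(z)] \sim_s [\psi(g)]\,x \qquad (g \in H).
\end{equation}
The quotient
\[
\{f \in B^+ \mid w_s(f) \geq w_s(x)\} \,/\, \{f \in B^+ \mid w_s(f) > w_s(x)\}
\]
is a vector space over $W(\F_{p^2})/p = \F_{p^2}$, on which $H$ acts linearly. By \eqref{eqn:eigen}, the class $\overline x$ of $x$ spans a line on which $H$ acts by $\psi$. Let $T \subseteq V$ be the $\Zp$-span of the $H$-orbit of $\ell$. Evaluation at $e$ gives a non-zero $H$-equivariant map $T \to \F_{p^2}\overline x$. So $\psi$ is a quotient of $T \otimes_{\Zp} \Fbar$.

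Now $T$ is a lattice in a $\Qp[H]$-submodule of $V$, and the Jordan--H\"older factors of a reduction are independent of the lattice. Hence $\psi$ occurs in $T_0 \otimes_{\Zp} \Fbar$, where $T_0 \subseteq V$ is a $G$-stable $\cO_F$-lattice. Filtering $T_0/pT_0$ by powers of the maximal ideal of $\cO_F$, we see that the semisimplification of $T_0 \otimes_{\Zp} \Fbar$ is a sum of conjugates of $\overline V_{k,a_p}$ under automorphisms of the coefficient field $\Fbar$. The only such conjugates of $\psi$ are $\psi$ and $\psi^p$. So one of these two characters occurs in $\overline V_{k,a_p}|_H$.

That restriction is semisimple, since $H$ is normal in $G$. Frobenius reciprocity therefore gives a non-zero map $\Ind_H^G\psi \to \overline V_{k,a_p}$, so these two representations share a Jordan--H\"older factor. Both have dimension two and determinant $\omega^h$. Their semisimplifications are thus isomorphic.
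\end{proof}

\begin{cor}[Bergdall--Levin]\label{cor:BL}
If $k \geq 2$ and $v_p(a_p) > \lfloor \frac{k-1}{p} \rfloor$, then $\overline V_{k,a_p} \cong \overline V_{k,0}$.
\end{cor}

\begin{proof}
Let $q = \lfloor \frac{k}{p+1} \rfloor$. Either $q=0$, or $k-1 \geq q(p+1)-1 \geq qp$. In both cases $q \leq \lfloor \frac{k-1}{p} \rfloor$. Now apply Theorem \ref{thm:reduction} to $a_p$ and to $0$.
\end{proof}

\begin{rmk}\label{rmk:nofloor}
The conclusion of Theorem \ref{thm:reduction} also holds if $v_p(a_p) > \frac{h}{p+1}$, which is a weaker hypothesis when $p+1 \mid k$. Only Proposition \ref{prop:choice} must be checked, and we may assume $a_p \neq 0$. This time write $\ell(a_p^je_0) = E^hy_j$, with $y_0 \neq 0$. Since $w_1(y_j) - j\,v_p(a_p)$ is bounded below, there is a least $j$ such that $w_1(y_{j+1}) > w_1(y_j) + \frac{h}{p+1}$. Then $y = y_j$ is non-zero, and concavity gives
\begin{align*}
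\min\left\{ w_p(y),\ \tfrac hp + w_{1/p}(y) \right\}
&\leq \tfrac{1}{p+1}\,w_p(y) + \tfrac{p}{p+1}\left(\tfrac hp + w_{1/p}(y)\right)\\
&\leq w_1(y) + \tfrac{h}{p+1} < w_1(y_{j+1}).
\end{align*}
By \eqref{eqn:relation} and \eqref{eqn:outer}, the period $x = E^hy$ satisfies $\phz^2(x) \sim_{1/p} -p^hx$.
\end{rmk}

\end{document}
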